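\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kU}{\mathfrak U}
\newcommand{\kV}{\mathfrak V}
\newcommand{\km}{\mathfrak m}
\newcommand{\kn}{\mathfrak n}
\newcommand{\kq}{\mathfrak q}
\newcommand{\mH}{\mathrm H}
\newcommand{\mR}{\mathrm R}
\newcommand{\ab}{\mathrm{ab}}
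\newcommand{\sm}{\mathrm{sm}}
\newcommand{\spe}{\mathrm{sp}}

\title{Rigidity of good reduction via finite \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan proved that good reduction spreads from one fiber to all fibers in a family of curves with semistable reduction, provided that the rigid analytic base has a smooth connected formal model. He also proved a version for bases with a semistable model. We give a short proof of both theorems, for every residue characteristic and every positive genus. It uses finite \'etale covers, Abhyankar's lemma and the classical reduction theory of Jacobians. No $p$-adic Hodge theory is involved, and no non-abelian criterion for good reduction is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a $p$-adic field $K$, by which we mean a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. The purpose of this note is to give a simple proof of the following two theorems of Duan.

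\begin{thm}[{\cite[Theorem 1.1]{Duan}}]\label{thm: smooth}
Let $S$ be the rigid generic fiber of a smooth $p$-adic formal $\cO_K$-scheme $\kS$ such that $\kS_k$ is geometrically connected. Let $q\colon X\to S$ be smooth and proper, with fibers geometrically connected curves of genus $g\geq1$. Assume that the fiber $X_s$ over each classical point $s$ has semistable reduction over the residue field $\kappa(s)$. If one of these fibers has good reduction over its field of definition $\kappa(s)$, then all of them do.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Duan}}]\label{thm: semistable}
Let $\kS$, $S$ and $q$ be as in Theorem~\ref{thm: smooth}, except that $\kS$ need only be semistable. Assume again that each classical fiber $X_s$ has semistable reduction over $\kappa(s)$. Assume also that for each irreducible component $T$ of $\kS_k$ we are given a classical point $s_T$, specializing into $T\cap\kS_k^{\sm}$, such that $X_{s_T}$ has good reduction over $\kappa(s_T)$. Then each classical fiber $X_s$ has good reduction over $\kappa(s)$.
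\end{thm}

A smooth connected $k$-scheme is irreducible, so Theorem~\ref{thm: smooth} is a special case of Theorem~\ref{thm: semistable}. We prove the latter directly.

The proof in \cite{Duan} constructs a $\mathbb Z_p$-local system from universal unipotent local systems on $X\times_SX$. Its crystallinity at $s$ is shown to detect good reduction of $X_s$, by means of \cite{AIK}, $p$-adic comparison theorems and a computation with log de Rham fundamental groups. The conclusion then follows from the pointwise criterion of Guo--Yang \cite{GY} and the rigidity theorems of Diao--Yao \cite{DY}. We replace all of this by two statements about finite Galois sets, each proved in about a page from classical results.

\subsection{Rigidity of ramification}

The first ingredient is Proposition~\ref{prop: covers}. Suppose that $\kS$ is affine, and consider a finite \'etale cover of $S$ that is tame at every classical point and unramified at the points $s_T$. Then inertia at every classical point acts through a group killed by an integer $e$ \emph{that does not depend on the cover}.

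Results of this kind are known for schemes, and we claim no novelty for the principle. That tameness can be tested on one-dimensional subschemes is due to Wiesend and Kerz--Schmidt \cite[Lemma 2.4, Proposition 4.2]{KS}. Our proof adapts the tangent space argument of Drinfeld \cite[Lemma 5.1]{Dri}, which needs no resolution of singularities. Cadoret--Tamagawa \cite{CT} make a systematic comparison of pointwise and global ramification over smooth and semistable bases. See also the $\ell$-adic rigidity result of Oswal--Shankar--Zhu recalled in the introduction of \cite{DY}.

\subsection{A criterion in terms of finite torsors}

The second ingredient is Proposition~\ref{prop: criterion}. Fix any prime $\ell\neq p$. For a curve $Z$ with semistable reduction over a $p$-adic field $L$, consider the finite sets $\mH^1(Z_{\overline L},G)$ of isomorphism classes of $G$-torsors, where $G$ is a finite $\ell$-group. They are always tame, and they are unramified if $Z$ has good reduction. Conversely, $Z$ has good reduction as soon as inertia acts on them through groups of bounded exponent.

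This is a form of Oda's criterion \cite{Oda}; see also Tamagawa \cite[Theorem 5.3]{Tam}. We prove it without computing any monodromy operator. The point is that if the special fiber is singular, then either it or a cyclic \'etale cover of it has a cycle in its dual graph, and such a cycle is detected by a Jacobian. Studying a curve through the Jacobians of its covers is a familiar device in anabelian geometry, cf.\ \cite[\S5]{Tam} and \cite{Stix}.

\subsection{Proof of the main theorems}

As $s$ varies, the sets $\mH^1(X_{\bar s},G)$ form a finite \'etale cover of the base, whether or not $q$ has a section. These are essentially the non-abelian level structures of Deligne--Mumford \cite[\S5]{DM}. The second ingredient shows that the first applies to all these covers, and then converts the resulting bound $e$ into good reduction.

The closest earlier argument is in \cite[Remark 1.5]{Duan}. There Duan observes that \cite{CT} and Oda's criterion give rigidity over a smooth proper algebraic base when $p>2g+1$ and the good fiber lies over an unramified point, with no semistability assumption. In our setting none of these restrictions is needed. Semistability of the fibers supplies the tameness for which $p>2g+1$ was used, the exponent $e$ absorbs the ramification of the points $s_T$, and the argument is local on $\kS$. For the related problem of extending the whole family over a model of the base, see \cite{Stix,CT,Gat}; we never construct such an extension.

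\subsection*{Notation and conventions}
\begin{itemize}
\item We fix a uniformizer $\varpi$ of $K$ and a prime $\ell\neq p$. Cohomology and fundamental groups are \'etale.
\item For a $p$-adic field $L$, we write $\breve L$ for the completion of its maximal unramified extension, $I_L=\Gal_{\breve L}$ for its inertia group, and $P_L\subset I_L$ for the wild inertia group. A finite $\Gal_L$-set is \emph{tame} if $P_L$ acts trivially, and \emph{unramified} if $I_L$ does. For a classical point $s$ we put $I_s=I_{\kappa(s)}$, and $\bar s$ is a geometric point over $s$.
\item A formal scheme $\kS$ is \emph{semistable} if it is, \'etale locally, \'etale over some
\[
\Spf\cO_K\langle T_0,\dots,T_d\rangle/(T_0\cdots T_r-\varpi),\qquad 0\leq r\leq d.
\]
We write $\spe\colon S\to\kS_k$ for specialization and $\kS_k^{\sm}$ for the smooth locus of $\kS_k$.
\item A \emph{curve} over $L$ is smooth, projective and geometrically connected. It has \emph{good} (resp.\ \emph{semistable}) \emph{reduction} if it has a proper flat model over $\cO_L$ whose geometric special fiber is smooth (resp.\ reduced with at worst nodes). In dual graphs, a node lying on a single component is a loop.
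\item Given the genus $g$, a \emph{test group} is a finite $\ell$-group, required to be abelian if $g=1$.
\end{itemize}

\section{Rigidity of ramification for finite covers}\label{sec: covers}

In this section $\kS=\Spf A$ is affine, connected and semistable. The maximal ideals of $A$ correspond to the closed points $x$ of $\kS_k$. Let $R_x$ be the completed strict henselization of $A$ at $x$. The standard charts show that $R_x$ is regular and that
\begin{equation}\label{eq: chart}
\varpi=t_0\cdots t_r,
\end{equation}
where $t_0,\dots,t_r$ is part of a regular system of parameters of $R_x$, and $r=0$ if $x\in\kS_k^{\sm}$. In particular $A$ is a regular domain. Put $U=\Spec A[1/p]$. The closed points of $U$ are the classical points of $S$, and $U$ and $S$ have the same finite \'etale covers.

\subsection{Tameness along the special fiber}

\begin{lem}\label{lem: tame}
Let $V\to U$ be a connected finite \'etale Galois cover with group $\Gamma$, such that $V_{\bar s}$ is tame for every classical point $s$. Then the inertia subgroups of $\Gamma$ above the generic points of $\kS_k$ have order prime to $p$. In other words, $V$ is tamely ramified at these points.
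\end{lem}

\begin{proof}
Let $B$ be the normalization of $A$ in $V$; it is a finite $A$-algebra. Suppose that $\kq\subset B$ is a prime above a generic point of $\kS_k$, and that some $\tau\in\Gamma$ of order $p$ stabilizes $\kq$ and acts trivially on $B/\kq$. Put $B'=B^{\tau}$ and $\kq'=\kq\cap B'$.

\emph{Step 1: a parameter of $B'$ that vanishes to second order in $B$.}
The ring $B$ is normal and $\kq$ has height one, so $\kq$ is principal near its generic point. Moreover $B/\kq$ is a domain of finite type over $k$, hence regular on a dense open set. Thus $B$ is regular along a dense open subset of $\Spec B/\kq$, and the same holds for $(B',\kq')$. We may therefore choose a maximal ideal $\kn\supset\kq$ such that $B_\kn$ and $B'_\km$ are both regular, where $\km=\kn\cap B'$.

Since $\tau$ fixes $\kn$, it is the only prime above $\km$. So $B_\kn$ is finite over $B'_\km$, of generic degree $p$. The two residue fields coincide, because $B/\kn$ is perfect and each $b\in B$ satisfies $b^p\equiv\prod_{i=0}^{p-1}\tau^i(b) \pmod{\kn}$, where the product lies in $B'$. If
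\[
\km/\km^2\longrightarrow\kn/\kn^2
\]
were surjective, Nakayama's lemma would give first $\km B_\kn=\kn B_\kn$ and then $B'_\km=B_\kn$, which is false. The two vector spaces have the same dimension by regularity, so the map is not injective either. Hence $B'_\km$ has a regular system of parameters $f,z_1,\dots,z_d$ with $f\in\kn^2$.

\emph{Step 2: a point at which $f$ is a uniformizer.}
We can arrange that $p\notin(z_1,\dots,z_d)$. Indeed, suppose that $p\neq0$ in the regular local ring $B'_\km/(z_1,\dots,z_{i-1})$. In this ring the elements $z_i+f^j$, for $j\geq1$, generate primes of height one. These primes are distinct, since a prime containing two of the elements contains both $f$ and $z_i$. Only finitely many of them contain $p$, so we replace $z_i$ by a suitable $z_i+f^j$ and continue.

The completion of $B'_\km/(z_1,\dots,z_d)$ is now a complete discrete valuation ring of characteristic $0$ that dominates $\cO_K$ and has residue field finite over $k$. It is thus $\cO_L$ for a finite extension $L/K$, and $f$ is a uniformizer of $L$. The resulting map $\Spec L\to V/\langle\tau\rangle$ lies over a classical point $s$ of $U$.

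\emph{Step 3: the contradiction.}
The fiber of $V\to V/\langle\tau\rangle$ over $\Spec L$ is contained in $V_s\otimes_{\kappa(s)}L$, so it is tame. As it is a torsor under a group of order $p$, it is unramified and has a $\breve L$-point. Hence $B'\to\cO_L$ extends to a homomorphism $B\to\cO_{\breve L}$. The preimage of the maximal ideal lies above $\km$, so it equals $\kn$. Then $f\in\kn^2$ has valuation at least $2$ in $\breve L$, although it is a uniformizer.
\end{proof}

\subsection{A bound independent of the cover}

We use Abhyankar's lemma in the following form \cite[XIII, 5.2 and 5.3]{SGA1}. Let $R$ be a strictly henselian regular local ring of residue characteristic $p$, and let $t_0,\dots,t_r$ be part of a regular system of parameters. A finite \'etale cover of $\Spec R[1/(t_0\cdots t_r)]$ that is tamely ramified at the primes $(t_i)$ is split by adjoining $t_0^{1/n},\dots,t_r^{1/n}$ for some $n$ prime to $p$. This Kummer cover has group $\mu_n^{r+1}$, and the $i$-th factor is the inertia group at $(t_i)$.

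\begin{prop}\label{prop: covers}
For each irreducible component $T$ of $\kS_k$, let $s_T$ be a classical point specializing into $T\cap\kS_k^{\sm}$. Let $e$ be the product of the ramification indices of the extensions $\kappa(s_T)/K$. Let $Y\to U$ be a finite \'etale cover whose geometric fiber is tame at every classical point and unramified at every $s_T$. Then $\sigma^e$ acts trivially on $Y_{\bar s}$, for every classical point $s$ and every $\sigma\in I_s$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the image of $\pi_1(U)$ in the permutation group of a geometric fiber of $Y$, and let $V\to U$ be the corresponding Galois cover. An element of $I_s$ acts trivially on $Y_{\bar s}$ if and only if its image in $\Gamma$ is trivial, so Lemma~\ref{lem: tame} applies to $V$. Let $n_T$ be the order of an inertia group above the generic point of $T$; it is prime to $p$.

Let $s$ be a classical point and $x=\spe(s)$. Let $\Gamma_x\subset\Gamma$ be the image of $\pi_1(\Spec R_x[1/p])$. The map $A\to\cO_{\kappa(s)}$ extends to a map from $R_x$ to the completed strict henselization of $\cO_{\kappa(s)}$. Hence, with compatible base points, $I_s\to\Gamma$ factors through $\pi_1(\Spec R_x[1/p])$ and lands in $\Gamma_x$.

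By flatness of $A\to R_x$, each prime $(t_i)$ from \eqref{eq: chart} lies over the generic point of some component $T(i)$. The element $\varpi$ is a uniformizer at both primes, so the pullback of $V$ is tamely ramified at $(t_i)$ with the same index $n_{T(i)}$. By Abhyankar's lemma, $\Gamma_x$ is abelian and is generated by elements of orders $n_{T(0)},\dots,n_{T(r)}$.

It remains to see that each $n_T$ divides $e$. Take $s=s_T$, so that $r=0$ and $t_0=\varpi$. Then $\Gamma_x$ is the group of the cover obtained by adjoining $\varpi^{1/n_T}$. Since $I_{s_T}$ has trivial image in $\Gamma_x$, this root lies in an unramified extension of $\kappa(s_T)$. Therefore $n_T$ divides the ramification index of $\kappa(s_T)/K$.
\end{proof}

\section{A criterion for good reduction of curves}\label{sec: criterion}

This section proves the following statement about a single curve.

\begin{prop}\label{prop: criterion}
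Let $Z$ be a curve of genus $g\geq1$ with semistable reduction over a $p$-adic field $L$.
\begin{enumerate}
\item For every test group $G$, the $\Gal_L$-set $\mH^1(Z_{\overline L},G)$ is tame.
\item If $Z$ has good reduction over $L$, then these sets are unramified.
\item Suppose that there is an integer $e\geq1$ such that $\sigma^e$ acts trivially on $\mH^1(Z_{\overline L},G)$ for all $\sigma\in I_L$ and all test groups $G$. Then $Z$ has good reduction over $L$.
\end{enumerate}
\end{prop}

\subsection{Classical facts}

We recall the results that will be used.
\begin{enumerate}
\item[(F1)] \emph{Smooth and proper base change} \cite[XII, 5.1 and XVI, 2.2]{SGA4}. Let $h$ be a smooth proper morphism of schemes and $G$ a finite group whose order is invertible on the base. Then $\mR^1h_*G$ is a locally constant sheaf of finite sets, and its stalks are the sets $\mH^1(-,G)$ of the geometric fibers.
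\item[(F2)] \emph{Minimal models} \cite[\S9.3 and Theorem 10.3.34]{Liu}. A curve of genus $\geq1$ over $L$ has a minimal regular model, whose formation commutes with unramified extension and completion. This model is semistable if the curve has semistable reduction.
\item[(F3)] \emph{Jacobians} \cite[7.4/5, 7.4/6, 9.2/8 and 9.5/4]{BLR}. Let $L=\breve L$, and let $\cC$ be a regular semistable model of a curve $C$ over $L$. Then $\Jac(C)$ has semi-abelian reduction, with toric rank equal to the first Betti number of the dual graph of the special fiber of $\cC$. Consequently $I_L$ acts unipotently on $T_\ell\Jac(C)$. If it acts trivially, then the dual graph is a tree, by the criterion of N\'eron--Ogg--Shafarevich.
\item[(F4)] \emph{The Burnside--Hall theorem} \cite[Proposition 5.5]{DDMS}. If $\Pi$ is a finitely generated pro-$\ell$ group, then the kernel of $\Aut(\Pi)\to\Aut(\Pi^{\ab}/\ell)$ is a pro-$\ell$ group.
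\end{enumerate}

\subsection{Proof of Proposition~\ref{prop: criterion}}

Let $\cZ$ be the minimal regular model of $Z$. By (F2) it is semistable, and its smoothness can be checked over $\breve L$. The sets $\mH^1(Z_{\overline L},G)$ do not change when the algebraically closed field is enlarged. We may therefore assume that $L=\breve L$.

Let $C$ be any curve over $L$ with a semistable model. It has a rational point by Hensel's lemma. The choice of such a point makes $I_L$ act on the maximal pro-$\ell$ quotient $\Pi_C$ of $\pi_1(C_{\overline L})$. This group is finitely generated, and we have the usual equivariant identifications
\[
\Pi_C^{\ab}=T_\ell\Jac(C),\qquad \mH^1(C_{\overline L},G)=\Hom(\Pi_C,G)/(\text{conjugation by }G).
\]

\begin{proof}[Proof of (1) and (2)]
By (F3), the elements of the pro-$p$ group $P_L$ act unipotently on $\Pi_Z^{\ab}/\ell$, hence with $\ell$-power order, hence trivially. By (F4), $P_L$ acts trivially on $\Pi_Z$, which gives (1). Part (2) is (F1) for a smooth proper model of $Z$.
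\end{proof}

\begin{proof}[Proof of (3)]
\emph{Step 1: for any rational base point and any $\sigma\in I_L$, the automorphism $\sigma^e$ of $\Pi_Z$ is inner.}
Let $N\subset\Pi_Z$ be an open normal subgroup. Then $\Pi_Z/N$ is a test group, as $\Pi_Z$ is abelian when $g=1$. By hypothesis, $\sigma^e$ fixes the projection $\Pi_Z\to\Pi_Z/N$ up to conjugation. Thus the closed set
\[
\{\gamma\in\Pi_Z : \sigma^e(a)\equiv\gamma a\gamma^{-1}\bmod N\ \text{ for all }a\in\Pi_Z\}
\]
is nonempty. These sets shrink with $N$, so by compactness they have a common element.

\emph{Step 2: if $\cC\to\cZ$ is a connected finite \'etale Galois cover of degree $1$ or $\ell$, then the dual graph of the special fiber of $\cC$ is a tree.}
The scheme $\cC$ is regular and semistable. Its generic fiber $C$ is connected and has a rational point by Hensel's lemma, so it is geometrically connected. Use this point and its image in $Z$ as base points. Since the cover is Galois of $\ell$-power degree, $\Pi_C$ is equivariantly identified with a normal subgroup of $\Pi_Z$ of index $1$ or $\ell$.

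Let $\sigma\in I_L$. By Step 1, $\sigma^e$ acts on $\Pi_Z$ as conjugation by some $\gamma$. Then $\sigma^{e\ell}$ acts as conjugation by $\gamma^\ell\in\Pi_C$, so it acts trivially on $\Pi_C^{\ab}=T_\ell\Jac(C)$. By (F3) the action of $\sigma$ on this free $\mathbb Z_\ell$-module is unipotent. Having finite order, it is trivial. The claim now follows from (F3).

\emph{Step 3: the special fiber $Z_0$ of $\cZ$ is smooth.}
By Step 2 with $\cC=\cZ$, the dual graph of $Z_0$ is a tree, say with $n$ vertices. In particular the components of $Z_0$ are smooth, and we must show that $n=1$.

If $n\geq2$, the tree has two leaves $E_1$ and $E_2$. Each meets the rest of $Z_0$ in a single node, so $E_i\cdot Z_0=0$ gives $E_i^2=-1$. By minimality of $\cZ$ and Castelnuovo's criterion, $E_1$ and $E_2$ have positive genus. Since the dual graph is a tree,
\[
\mH^1(Z_0,\mu_\ell)=\Pic(Z_0)[\ell]=\prod_E\Pic(E)[\ell],
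\]
where $E$ runs over the components. So there is a $\mu_\ell$-torsor $C_0\to Z_0$ that is connected over $E_1$ and over $E_2$, and trivial over all other components. It is connected, and it lifts to a connected $\mu_\ell$-torsor $\cC\to\cZ$, because $\cZ$ and $Z_0$ have the same finite \'etale covers \cite[X, 2.1]{SGA1}.

The dual graph of $C_0$ has $\ell(n-2)+2$ vertices and $\ell(n-1)$ edges. As $\ell\geq2$, it has at least as many edges as vertices, so it is not a tree. This contradicts Step 2.
\end{proof}

\section{Proof of the rigidity theorems}

\subsection{Torsors in a family of curves}

\begin{lem}\label{lem: family}
Let $\kS$, $S$ and $U$ be as in \S\ref{sec: covers}, and let $q\colon X\to S$ be a smooth proper family of curves of genus $g\geq1$. For each test group $G$ there is a finite \'etale cover $Y_G\to U$ such that
\[
(Y_G)_{\bar s}\cong\mH^1(X_{\bar s},G)
\]
as $\Gal_{\kappa(s)}$-sets, for every classical point $s$.
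\end{lem}

\begin{proof}
Suppose that $g\geq2$. The line bundle $\Omega^1_{X/S}$ is ample on the fibers and $S$ is affinoid, so a power of it embeds $X$ as a closed subspace of a projective space over $S$ \cite[\S3.2]{Con}. By GAGA over an affinoid base \cite{Kopf}, $q$ is the analytification of a projective morphism $h\colon X^{\mathrm{alg}}\to U$. This morphism is smooth, because analytification preserves completed local rings at closed points. By (F1) we may take $Y_G=\mR^1h_*G$.

Suppose that $g=1$, so that $G$ is abelian. Smooth and proper base change for rigid spaces says that $\mR^1q_*G$ is a finite locally constant sheaf on $S$ \cite[Corollary 6.2.3]{Hub}. Its stalk at $\bar s$ is the cohomology of the analytic fiber, which agrees with that of the algebraic curve $X_{\bar s}$ \cite[\S2.6 and Theorem 3.7.2]{Hub}. We take the corresponding finite \'etale cover.
\end{proof}

\subsection{Proof of the main theorems}

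\begin{proof}[Proof of Theorems~\ref{thm: smooth} and~\ref{thm: semistable}]
It suffices to prove Theorem~\ref{thm: semistable}. We do so without the assumption that $\kS_k$ is geometrically connected.

Suppose first that $\kS$ is affine and connected. Let $e$ be the integer attached to the points $s_T$ in Proposition~\ref{prop: covers}. For every test group $G$, the cover $Y_G$ is tame at all classical points and unramified at each $s_T$, by Proposition~\ref{prop: criterion}\,(1) and (2). Let $s$ be a classical point. Proposition~\ref{prop: covers} shows that $\sigma^e$ acts trivially on $\mH^1(X_{\bar s},G)$ for all $\sigma\in I_s$. Since $e$ does not depend on $G$, Proposition~\ref{prop: criterion}\,(3) shows that $X_s$ has good reduction over $\kappa(s)$.

In general, let $s$ be a classical point and let $\kU\subset\kS$ be a connected affine open neighborhood of $\spe(s)$. The irreducible components of $\kU_k$ are the nonempty sets $T\cap\kU_k$. For each such $T$, choose an affine open $\kV\subset\kS$ with
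\[
\spe(s_T)\in\kV_k\subset T\cap\kS_k^{\sm}.
\]
By the affine case, the fibers over all classical points of the generic fiber of $\kV$ have good reduction. Since $T$ is irreducible, $\kU\cap\kV$ is nonempty. It is flat over $\cO_K$, so its generic fiber has a classical point, and this point can serve as $s_T$ for $\kU$. The affine case, applied to $\kU$, now shows that $X_s$ has good reduction over $\kappa(s)$.
\end{proof}

\end{document}
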